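# Completeness and Regularity of the Delay for Streaming String Transducers, One Letter at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Jecker, Löding and Winter defined a delay between executions of streaming string transducers (SSTs). They proved that it is *complete*: equivalent SSTs are equivalent up to a computable delay. They also proved that it is *regular*: a finite automaton can check that two executions have the same output and a delay below a given bound. We give simpler proofs of both theorems. The original completeness proof carries a whole factor of the output intact through a pumping argument. We follow a single letter in each execution, which reduces the core of the proof to repeating one cycle in a finite graph with integer costs. The automaton that follows a letter also yields regularity. Two short appendices recover the finer pumping lemma and the quantitative bounds of the original paper.

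## 1 Introduction

Two transducers may compute the same function and yet write their outputs at different times. A notion of *delay* measures this difference. For finite transducers it is the amount by which one execution is ahead of the other. Equivalent functional transducers have bounded delay, and bounded delay can be checked by a finite automaton [5]. Filiot, Jecker, Löding and Winter [6] extended both facts to streaming string transducers. This paper looks for a direct answer to the question behind their result:

> *Why can equivalent streaming string transducers drift apart only inside periodic parts of their output?*

**Delay for SSTs.** An SST [1] reads its input once and assembles its output in variables, which it may concatenate but not copy. It can build $(ab)^n$ from either end, so equivalent SSTs may differ greatly in which positions they have filled at a given time. The delay of [6] therefore splits the output into powers of short words and compares two executions only at the *cuts* between these blocks. Its completeness and regularity are the main theorems of [6]. The later results on finite-valued SSTs [4] build on that work.

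**The existing proofs.** To prove completeness, [6] takes a cut with a large delay and pumps both executions. The pumping must preserve an entire neighborhood of the cut in both outputs, while shifting the two copies slightly against each other. This is the hard part. It requires a decomposition of the remaining computation around the neighborhood, three conditions on the pumped interval, and a nested counting argument. The regularity proof combines automata for cuts, next cuts, weight differences and nearby mismatches. We know of no other proof of either theorem.

**Contributions.** We reprove both theorems as stated in [6] (Theorems 2 and 3), using only basic facts about finite automata.

For completeness, no neighborhood has to be preserved. Suppose that a letter $a$ stands at position $x$ of the first output and a letter $b\neq a$ at position $y$ of the second. All such situations are paths in one finite graph, and the cost of the path is $x-y$. For equivalent SSTs, no path has cost $0$. A large delay near $x$ and $y$ puts on the path a cycle of positive cost at most some constant $B$. Repeating this cycle would cancel a cost of $-B!$. Hence letters at distance $B!$ agree wherever the delay is large, and such periodicity is impossible around a cut. The cycle may depend on $x$ and $y$, and pumping it may destroy the rest of the output. Neither matters, because every possible cost divides $B!$.

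For regularity, we compare the primitive roots of blocks instead of searching for mismatching letters.

The factorial makes our constants larger than those of [6]. This is immaterial for the theorem, which asks for computable constants. Appendix A shows that following single letters also gives the pumping lemma of [6], with singly exponential constants. Appendix B bounds the size of the automaton for regularity. The main text uses neither appendix.

**Ideas taken from earlier work.** Guessing a mismatch and comparing its two positions with counters is the classical method for deciding equivalence, due to Gurari [8] for two-way transducers and to Alur and Černý [2] for SSTs. Our graph is a version of that construction, and our contribution is to derive periodicity from its cycles. The use of a factorial as a common multiple of cycle costs is folklore, as is Lemma 4. From [6] we take all definitions, the marking of output positions inside substitutions, the bounded counter for weight differences, and the idea of inspecting the first bad cut. Lemma 6 isolates a step of [6], proved there with the theorem of Fine and Wilf [7].

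## 2 Preliminaries

**Words.** The positions of a word $w$ are $1,\dots,|w|$. We write $w[x]$ for the letter at position $x$, and $w(i,j]$ for $w[i+1]\cdots w[j]$. A word has *period* $p$ if any two of its letters at distance $p$ are equal. The *primitive root* of a nonempty word is the shortest word of which it is a power. For sequences $\lambda,\mu$ of equal length, $\lambda\otimes\mu$ is the sequence of pairs of their entries. Deterministic automata may have partial transition functions.

**Substitutions.** Fix an output alphabet $\Sigma$ and a finite set $\mathcal X$ of variables containing an output variable $O$. A *substitution* is a map $\sigma\colon\mathcal X\to(\mathcal X\cup\Sigma)^*$ such that each variable occurs at most once in all the words $\sigma(X)$ taken together.

A sequence $\lambda=\sigma_1\cdots\sigma_n$ of substitutions is executed as follows. All variables start empty. At time $t$, every variable $X$ receives $\sigma_t(X)$, evaluated on the previous contents. The *output* $\mathsf{out}(\lambda)$ is the final content of $O$.

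**Origins.** Since nothing is copied, an occurrence of a letter in $\sigma_t$ either ends up at exactly one position of the output or is *discarded*. In the first case, that position has *origin* $t$ [3].

**Streaming string transducers.** An SST $T$ is a deterministic finite automaton with a substitution on each transition and a final substitution on each accepting state. The *execution* of $T$ on an accepted input $u$ is the sequence of substitutions along the run, followed by the final one. Its output is $T(u)$. We write $T_1\equiv T_2$ if $T_1$ and $T_2$ define the same partial function. The relation $R_{\mathsf{ori}}(T)$ pairs each accepted input with its output annotated by origins.

## 3 Delay measure

We recall the definitions and the two main theorems of [6].

**Weight difference.** Let $\mathsf{weight}_{j,t}(\lambda)$ be the number of positions $x\le j$ of $\mathsf{out}(\lambda)$ whose origin is at most $t$. It is at most $j$, and it increases by $0$ or $1$ when $j$ increases by $1$. We keep the sign of the difference of two weights:
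$$\mathsf{lag}_{x,y,t}(\lambda,\mu)=\mathsf{weight}_{x,t}(\lambda)-\mathsf{weight}_{y,t}(\mu).$$

**Blocks and cuts.** Let $\ell\ge1$. Split a word $w$ into *blocks* by repeatedly removing the longest nonempty prefix whose primitive root has length at most $\ell$. The last positions of the blocks are the *$\ell$-cuts* of $w$.

**Delay.** If $\lambda$ and $\mu$ have the same output $w$, set
$$\mathsf{delay}_\ell(\lambda,\mu)=\max\{\,|\mathsf{lag}_{j,j,t}(\lambda,\mu)| : j\text{ is an $\ell$-cut of }w,\ t\in\mathbb N\,\},$$
with $\max\emptyset=0$. This value depends only on the two outputs with origins.

We write $R_{\mathsf{ori}}(T_1)\equiv_{k,\ell}R_{\mathsf{ori}}(T_2)$ if every pair in either relation has a partner in the other with the same input, the same output word, and $\ell$-delay at most $k$. As SSTs are deterministic, this means that $T_1\equiv T_2$ and that their executions on each accepted input have $\ell$-delay at most $k$.

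**Example 1.** On every input letter, let $T_1$ perform $O:=O\,ab$ and let $T_2$ perform $O:=ab\,O$. Halfway through an input of length $2n$, the first has written the left half of $(ab)^{2n}$ and the second the right half. The lag at the middle position is then $2n$. Every position is a $1$-cut, so $\mathsf{delay}_1$ is unbounded. The only $2$-cut is the last position, so $\mathsf{delay}_2$ is $0$.

**Theorem 2 (Completeness).** *From two SSTs $T_1,T_2$ one can compute integers $k,\ell$ such that $T_1\equiv T_2$ if and only if $R_{\mathsf{ori}}(T_1)\equiv_{k,\ell}R_{\mathsf{ori}}(T_2)$.*

**Theorem 3 (Regularity).** *For every finite set $\mathcal S$ of substitutions, every $k\ge0$ and every $\ell\ge1$, the following language is effectively regular:*
$$\mathbb D_{k,\ell,\mathcal S}=\{\lambda\otimes\mu\in(\mathcal S\times\mathcal S)^* : \mathsf{out}(\lambda)=\mathsf{out}(\mu)\text{ and }\mathsf{delay}_\ell(\lambda,\mu)\le k\}.$$

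## 4 Completeness and regularity

Both proofs point at output positions by coloring letters. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be disjoint copies of $\Sigma$, and call $a_2\in\Sigma_2$ the letter $a$ with color 2. For $0\le i\le j\le|w|$, the word $w\langle i,j\rangle$ is $w$ with color 1 on the positions in $(0,i]$, color 2 on those in $(i,j]$, and color 3 on the rest.

If $\mathsf{out}(\lambda)=w$, we obtain $\lambda\langle i,j\rangle$ by giving each letter occurrence in $\lambda$ the color of the position where it ends up. Discarded occurrences get color 3. Weights then become letter counts:

> $(\ast)$ The first $t$ substitutions of $\lambda\langle i,j\rangle$ contain $\mathsf{weight}_{i,t}(\lambda)$ letters of color 1, and $\mathsf{weight}_{j,t}(\lambda)$ letters of color 1 or 2. In the whole sequence these counts are $i$ and $j$.

**Lemma 4.** *Let $\mathcal S$ be a finite set of substitutions over $m$ variables, and let $K\subseteq\Sigma_1^*\Sigma_2^*\Sigma_3^*$ be recognized by a morphism $h$ into a finite monoid $M$. One can construct a deterministic automaton with at most $(2|M|)^m$ states that accepts exactly the sequences $\lambda\langle i,j\rangle$ with $\lambda\in\mathcal S^*$ and $\mathsf{out}(\lambda)\langle i,j\rangle\in K$.*

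*Proof.* A coloring of $\lambda$ has this form if and only if its output is in $K$ and no letter of color 1 or 2 is discarded. For each variable, the automaton stores the image of its content under $h$, and a bit that says whether the content has a letter of color 1 or 2. Both can be updated on reading a colored substitution. The automaton blocks if a substitution fails to use a variable whose bit is set. It accepts if the image stored for $O$ is in $h(K)$ and no other variable has its bit set. ∎

### 4.1 Completeness of the delay notion

Theorem 2 follows from two lemmas. The first says that a large lag forces a repetition in the output. The second says that repetitions fail near a cut.

**Lemma 5.** *From two SSTs $T_1,T_2$ one can compute an integer $B\ge1$, independent of their order, with the following property. Assume that $T_1\equiv T_2$, and let $\lambda,\mu$ be their executions on an input $u$ with output $w$. If $x$ and $y=x+B!$ are positions of $w$ and $\mathsf{lag}_{x,y,t}(\lambda,\mu)>B$ for some $t$, then $w[x]=w[y]$.*

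**Lemma 6.** *Let $j\ge2\ell$ be an $\ell$-cut of $w\in\Sigma^*$, let ${\dashv}\notin\Sigma$, and let $1\le p\le\ell$. Then the word $w{\dashv}$ has two positions $x$ and $x+p$ in $(j-2\ell,\,j+\ell]$ that carry different letters.*

*Proof of Theorem 2.* The implication from right to left holds by definition. For the other one, let the final substitutions of $T_1$ and $T_2$ append a fresh letter $\dashv$ to $O$. This preserves equivalence and the weights at the old positions. Take $B$ from Lemma 5 for the modified SSTs, and set
$$\ell=B!,\qquad k=3\ell+B.$$

Assume that $T_1\equiv T_2$, and let $\lambda,\mu$ be the modified executions on some input, with output $w{\dashv}$. Suppose that $|\mathsf{lag}_{j,j,t}(\lambda,\mu)|>k$ for an $\ell$-cut $j$ of $w$ and a time $t$. By symmetry we may assume that this lag is positive. As weights at $j$ are at most $j$, we have $j>2\ell$.

Lemma 6 with $p=\ell$ gives positions $x>j-2\ell$ and $y=x+\ell\le j+\ell$ of $w{\dashv}$ with different letters. Moving a position by one changes a weight by at most one, so
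$$\mathsf{lag}_{x,y,t}(\lambda,\mu)\ \ge\ \mathsf{lag}_{j,j,t}(\lambda,\mu)-3\ell\ >\ B.$$
By Lemma 5 the two letters are equal, a contradiction. ∎

*Proof of Lemma 5.* For a letter $a$, let $K_a=\Sigma_1^*\,a_2\,\Sigma_3^*$. This language is recognized by a monoid with five elements, namely the classes
$$\{\varepsilon\},\qquad\Sigma_1^+,\qquad K_a,\qquad\Sigma_3^+,\qquad\text{all other words}.$$
Let $Q_1,Q_2$ be the state sets of the SSTs. Let $m$ bound the number of variables of each, and let $c\ge1$ bound the number of letters in a substitution. Set
$$V=|Q_1|\,|Q_2|\,10^{2m}+1,\qquad B=cV.$$

Suppose that $a=w[x]$ differs from $b=w[y]$. Let $A_a$ be the automaton of Lemma 4 for $K_a$ and the substitutions of $T_1$. Let $A_b$ be the one for $K_b$ and the substitutions of $T_2$. We run the four machines together in a graph with at most $V$ vertices.

- A vertex is a tuple of states of $T_1,T_2,A_a,A_b$, or the extra vertex $\mathsf{stop}$.
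- An edge between tuples chooses an input letter and a coloring of the two substitutions that $T_1$ and $T_2$ perform on it. The SSTs read the letter, while $A_a$ and $A_b$ read the two colored substitutions.
- When both SSTs are in accepting states, there is an edge to $\mathsf{stop}$ for each coloring of their final substitutions that makes $A_a$ and $A_b$ accept.
- The *cost* of an edge is the number of letters of color 1 or 2 in its first substitution, minus that number in its second. It lies in $[-c,c]$.

Call a path *full* if it leads from the tuple of initial states to $\mathsf{stop}$. By Lemma 4, full paths correspond to the triples $(u',x',y')$ with $T_1(u')[x']=a$ and $T_2(u')[y']=b$. Such a path spells out $\lambda'\langle x'-1,x'\rangle$ and $\mu'\langle y'-1,y'\rangle$, where $\lambda',\mu'$ are the executions on $u'$. By $(\ast)$, its first $t$ edges cost $\mathsf{lag}_{x',y',t}(\lambda',\mu')$, and the whole path costs $x'-y'$. Since $T_1\equiv T_2$ and $a\neq b$, *no full path has cost $0$*.

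The path of $(u,x,y)$ has cost $-B!$, and one of its prefixes costs more than $B$. Delete simple cycles from this prefix, one at a time, until no vertex is repeated. Fewer than $V$ edges remain, and they cost at most $B$. So one of the deleted cycles has a positive cost $p$. This cycle is simple, so $p\le cV=B$, and $p$ divides $B!$. The cycle passes through a vertex of the path of $(u,x,y)$. Inserting $B!/p$ turns of it there gives a full path of cost $0$, a contradiction. ∎

*Proof of Lemma 6.* If $j+\ell>|w|$, choose $x$ so that $x+p$ is the position of $\dashv$. Otherwise, suppose that $w(j-2\ell,j+\ell]$ has period $p$. Let $w(i,j]$ be the block ending at $j$. We extend it to a longer power of a word of length at most $\ell$, which contradicts the definition of blocks.

If $i\ge j-2\ell$, choose $j'\in(j,j+p]$ such that $p$ divides $j'-i$. Then $w(i,j']$ has period $p$, so it is a power of a word of length $p$.

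If $i<j-2\ell$, let $q\le\ell$ be the length of the primitive root of the block. We show by induction on $z\in(i+q,\,j+q]$ that $w[z]=w[z-q]$. This is clear for $z\le j$. For $z>j$ we have
$$w[z]=w[z-p]=w[z-p-q]=w[z-q].$$
All four positions lie in $(j-2\ell,j+\ell]$. The outer equalities use the period $p$, and the middle one is the induction hypothesis. Thus $w(i,j+q]$ is a power of the root. ∎

### 4.2 Regularity of the delay notion

Fix $\mathcal S$, $k$ and $\ell$, and write $\mathbb D$ for $\mathbb D_{k,\ell,\mathcal S}$. We show that the complement of $\mathbb D$ is regular.

**A characterization.** A *link* of $w$ is a triple $(i,r,j)$ such that $w(i,j]$ is a block with primitive root $r$. We also count $(|w|,\varepsilon,|w|)$ as a link. Exactly one link then starts at $0$ and at each cut.

Given $\lambda$ and $\mu$, call a pair $(x,y)$ *tight* if $x=y$ and $|\mathsf{lag}_{x,y,t}(\lambda,\mu)|\le k$ for all $t$.

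**Lemma 7.** *Let $\lambda,\mu\in\mathcal S^*$ have equal length. Then $\lambda\otimes\mu\notin\mathbb D$ if and only if there are links $(i,r,j)$ of $\mathsf{out}(\lambda)$ and $(i',r',j')$ of $\mathsf{out}(\mu)$ such that*

1. *$(i,i')$ is tight, and*
2. *$r\ne r'$ or $(j,j')$ is not tight.*

*Proof.* Let $\lambda\otimes\mu\in\mathbb D$. Two links satisfying item 1 start at the same place of the same word, so they coincide. They end at a cut or at $0$, so item 2 fails.

Conversely, assume that no such links exist. Start from the tight pair $(0,0)$ and follow the links of both outputs. By induction, corresponding links are equal and their ends form a tight pair. A link determines its block, and only the last link has root $\varepsilon$. So the outputs are equal and every cut gives a tight pair, that is, $\lambda\otimes\mu\in\mathbb D$. ∎

**Lemma 8.** *For every word $r$ with $|r|\le\ell$, the language $L_r=\{w\langle i,j\rangle : (i,r,j)\text{ is a link of }w\}$ is effectively regular.*

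*Proof.* We have $L_\varepsilon=\Sigma_1^*$, so let $r\ne\varepsilon$. Let $Z$ be the union of the languages $z^+$ with $1\le|z|\le\ell$. A deterministic automaton can recognize $Z$ and determine the primitive root of each word it accepts.

Suppose that a word $v$ is a proper prefix of a power of $z$, where $|z|\le\ell$. Then the shortest power of $z$ longer than $v$ has length at most $|v|+\ell$. Hence a factor $v$ that starts at the beginning of a block is the whole block if and only if $v\in Z$ and no extension of $v$ by the next $1,\dots,\ell$ letters is in $Z$.

An automaton can therefore find all blocks from left to right. It maintains a guess of the next $\ell$ letters (fewer near the end), which it verifies as they arrive, and it restarts the automaton for $Z$ after each block. It also checks that the colors come in order and that color 2 covers exactly one block, with root $r$. ∎

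*Proof of Theorem 3.* A nondeterministic automaton reading $\lambda\otimes\mu$ guesses words $r,r'$ of length at most $\ell$ and colorings of $\lambda$ and $\mu$. By Lemmas 4 and 8, it can verify that these colorings are $\lambda\langle i,j\rangle$ and $\mu\langle i',j'\rangle$ for some links $(i,r,j)$ and $(i',r',j')$.

To decide whether $(i,i')$ is tight, it counts the letters of color 1 read in $\lambda$ minus those read in $\mu$. The counter ranges over $[-k,k]$ and enters a permanent overflow state if it leaves this range. By $(\ast)$, the count equals $\mathsf{lag}_{i,i',t}(\lambda,\mu)$ after $t$ steps, and $i-i'$ at the end. So $(i,i')$ is tight exactly when the counter ends at $0$ without overflow. A second counter, for colors 1 and 2 together, decides whether $(j,j')$ is tight.

The automaton accepts if items 1 and 2 of Lemma 7 hold. It thus recognizes the complement of $\mathbb D$. ∎

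## 5 Applications of the proofs

**Consequences of the two theorems.** The consequences drawn from Theorems 2 and 3 in [6] can now rest on the proofs above. They include completeness for deterministic two-way and MSO transducers, and decidability of inclusion and equivalence of nondeterministic SSTs up to a fixed delay.

**Larger block lengths.** The proof of Theorem 2 works for every $\ell\ge B!$, with $k=3\ell+B$. It suffices to apply Lemma 6 with $p=B!$.

**Nondeterminism.** The proof of Lemma 5 only needs that $T_1$ and $T_2$ never produce different outputs on the same input. If we let paths choose initial states and transitions, it applies unchanged to nondeterministic SSTs. In particular, all executions of a single-valued nondeterministic SST on a common input are within a computable delay of each other. The absence of copying, however, is essential for $(\ast)$.

## A Completeness with singly exponential bounds

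The factorial can be avoided by choosing one cycle that serves all positions near the cut. This gives the pumping lemma of [6]. The idea of pumping while nothing is written near the cut comes from that paper. We still follow only one letter in each execution.

**Lemma 9.** *Let $\mathcal S$ be a finite set of substitutions over $m$ variables, each with at most $c\ge1$ letters. Set $H=(m+3)^{2m}$, $\ell=cH$ and $k=13\ell^2$. Let $C\ge1$, and let $\lambda,\mu\in\mathcal S^n$ have the same output and satisfy $\mathsf{delay}_{C\ell}(\lambda,\mu)>C^2k$. Then there are times $0\le t_1<\dots<t_C<n$ with the following property. For any two of them, $s<s'$, repeating the steps $s+1,\dots,s'$ once in both $\lambda$ and $\mu$ gives sequences with different outputs.*

For two SSTs, take $C=|Q_1||Q_2|+1$. Two of the times carry the same pair of states, so the repeated steps form a loop of both SSTs. Hence Theorem 2 holds with the constants $C^2k$ and $C\ell$. These are polynomial in the numbers of states and singly exponential in $m$.

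*Proof.* Let $w$ be the common output and let $L=C\ell$. By symmetry, there is an $L$-cut $j$ such that $d(t)=\mathsf{lag}_{j,j,t}(\lambda,\mu)$ exceeds $13L^2$ at some time. That time precedes $n$, since $d(t)=0$ for $t\ge n$. Also, $j>2L$. Let the last substitution of both sequences append $\dashv$ to $O$; it will not be repeated. Let $W$ be the set of positions of $w{\dashv}$ in $(j-2L,j+L]$.

*Choosing the times.* We have $d(0)=0$, and $d$ grows by at most $c$ per step. For each integer $e$ with $0\le e<13L\cdot CH$, let $s_e$ be the first time at which $d\ge ec$. Since $CHc=L$, this time exists and precedes $n$, and $ec\le d(s_e)<(e+1)c$. Split the increasing sequence $(s_e)$ into $13L$ groups of $CH$ consecutive terms. Within a group, $d$ increases strictly and varies by less than $L$.

At a given time, the *piece* of a variable is the set of positions of $W$ where its current letters end up, provided this set is nonempty. In each sequence, the pieces are at most $m$ disjoint intervals. They may appear, grow or merge, but they never shrink or split. So each change in the family of pieces increases the number of covered positions plus the number of adjacent pairs lying in a common piece. This sum is less than $2|W|\le6L$. There are thus fewer than $12L$ changes in $\lambda$ and $\mu$ together, and some group spans a time interval without any change. In particular, no position of $W$ is produced during this interval.

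Within this interval, describe each variable by its piece, if it has one. Otherwise, record whether its content is empty, ends up to the left of $W$, or neither. In the last case the content ends up to the right of $W$ or is discarded. The variables of $\lambda$ and $\mu$ together have at most $H$ descriptions. So $C$ times of the group share the same description, and we take these as $t_1,\dots,t_C$.

*Pumping.* Let $s<s'$ be two of these times, and let $p=d(s')-d(s)\in[1,L]$. By Lemma 6, there are $x$ and $y=x+p$ in $W$ carrying letters $a\ne b$.

Consider $\lambda\langle x-1,x\rangle$. The description of a variable determines which of $\{\varepsilon\}$, $\Sigma_1^+$, $K_a$, $\Sigma_3^+$ contains its colored content. So the automaton of Lemma 4 for $K_a$ is in the same state at times $s$ and $s'$, and it still accepts after the repetition. By $(\ast)$, the new output has the letter $a$ at position
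$$x'=x+\mathsf{weight}_{x,s'}(\lambda)-\mathsf{weight}_{x,s}(\lambda)=x+\mathsf{weight}_{j,s'}(\lambda)-\mathsf{weight}_{j,s}(\lambda).$$
The second equality holds because no position of $W$ has its origin in $(s,s']$. In the same way, the pumped version of $\mu$ has the letter $b$ at position
$$y'=y+\mathsf{weight}_{j,s'}(\mu)-\mathsf{weight}_{j,s}(\mu).$$
Now $x'-y'=-p+d(s')-d(s)=0$. The two outputs therefore differ, and they still differ once the final $\dashv$ is removed. ∎

## B Size of the automaton for regularity

The automaton for $Z$ in Lemma 8 can store the first $\ell$ letters it reads. For each $p\le\ell$, it also stores either the current length modulo $p$ or the fact that $p$ is no longer a period. Including the guessed letters, $L_r$ has a nondeterministic automaton $N$ with $q=O\big((|\Sigma|+1)^{2\ell}(\ell+1)!\big)$ states.

To avoid passing to a monoid, we use a nondeterministic variant of Lemma 4. The bits are handled as before. In place of an image under $h$, each variable carries either nothing or one pair of states of $N$.

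- Initially, only pairs of equal states are allowed.
- After a substitution $\sigma$, a variable $X$ may always carry nothing. It may carry a pair if $N$ can travel from its first state to its second along $\sigma(X)$, reading letters as usual and crossing each variable according to that variable's previous pair.
- At the end, $O$ must carry an initial state paired with an accepting state.

By induction, the content of a variable labels a path of $N$ between the states of its pair. Conversely, an accepting path on the output supplies a pair for every content that is not discarded, since each such content is used in just one place. This variant has at most $(2q^2+2)^m$ states.

The nondeterministic automaton in the proof of Theorem 3 then has at most
$$(|\Sigma|+1)^{2\ell}\,(2k+2)^2\,(2q^2+2)^{2m}=(k+1)^2\cdot2^{O(m\ell\log(\ell|\Sigma|+1))}$$
states. The subset construction gives a deterministic automaton for $\mathbb D_{k,\ell,\mathcal S}$ that is doubly exponential in $m$ and $\ell$ and singly exponential in $k$, as in [6].
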